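\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\cE{{\cal E}}\def\cF{{\cal F}}\def\cH{{\cal H}}
\def\cR{{\cal R}}\def\cS{{\cal S}}
\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}
\def\endpf{\hfill$\square$\medskip}

\begin{document}
\title{\bf Stochastic Equations with BMO Coefficients: the Exact Range of Solvability and the Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delbaen and Tang solved nonlinear multi-dimensional stochastic equations (SEs) with unbounded Lipschitz coefficients in $\cR^p$, $p\ge1$, assuming that the coefficients can be sliced into pieces of small BMO norm. We replace this assumption by a necessary and sufficient condition, for every $p\in(0,\infty)$ and in every dimension. The condition is a reverse H\"older inequality, and it holds exactly for $p$ below a critical exponent $p^*$. We then find the optimal form of the sliceability assumption. For $p\ge1$, slices of size $\delta$ in the drift and $\e$ in the martingale guarantee solvability if and only if $p(\delta+\e)<1$. Without sliceability, we bound $p^*$ from both sides in terms of Kazamaki's quadratic critical exponent, and show that both bounds are optimal. Finally, we determine the best constants in the Delbaen--Tang estimate for the spectral radius of integration with respect to a BMO martingale.
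\end{abstract}

\noindent{\bf Mathematics Subject Classification}. Primary 60H20, 60H10; Secondary 60G44, 60G46.

\medskip
\noindent{\bf Key Words}. BMO martingales, stochastic equations, sliceability, reverse H\"older inequalities, Skorokhod problem, best constants.

\section{Preliminaries}

Fix $T>0$, a dimension $n\ge1$, and a filtered probability space satisfying the usual conditions. Stopping times take values in $[0,T]$; a hitting time is set equal to $T$ if it does not occur. For a process $X$ we write $X^*_t:=\sup_{s\le t}|X_s|$ and $X_{\tau,\sigma}:=X_\sigma-X_\tau$, and $H\circ X$ is the integral of $H$ with respect to $X$. For $p\in(0,\infty)$, $\cR^p$ consists of the continuous adapted $\mathbb R^n$-valued processes with $\|X\|_{\cR^p}:=\|X_T^*\|_{L^p}<\infty$.

Throughout, $A$ is a continuous adapted increasing process and $N$ is a real continuous local martingale, both null at $0$. We put
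$$Q:=A+\la N\ra,\qquad \rho_K:=\inf\{t:Q_t\ge K\}.$$

\begin{definition}
With $\tau$ ranging over all stopping times, set
$$\|A\|_*:=\sup_\tau\|E[A_{\tau,T}|\cF_\tau]\|_{L^\infty},$$
$$c(A):=\sup\Big\{c\ge0:\sup_\tau\|E[e^{cA_{\tau,T}}|\cF_\tau]\|_{L^\infty}<\infty\Big\}.$$
Then $\|N\|_{BMO}=\|\la N\ra\|_*^{1/2}$, and Kazamaki's quadratic critical exponent is $b(N):=\sqrt{2c(\la N\ra)}$.
\end{definition}

\begin{definition}
The pair $(A,N)$ is $(\delta,\e)$-sliceable if there are stopping times $0=T_0\le\dots\le T_I=T$ such that $\|A^{T_{i+1}}-A^{T_i}\|_*\le\delta$ and $\|N^{T_{i+1}}-N^{T_i}\|_{BMO}\le\e$ for all $i<I$.
\end{definition}

The following two lemmas are classical. For the first, see Dellacherie and Meyer~\cite[Chapter VI]{DM}.

\begin{lemma}[Garsia]\label{garsia}
If $L$ is continuous, adapted and increasing, and $p\|L\|_*<1$, then $E[e^{pL_{\tau,T}}|\cF_\tau]\le(1-p\|L\|_*)^{-1}$ for every $\tau$. In particular, $c(L)>0$ if and only if $\|L\|_*<\infty$.
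\end{lemma}

\begin{lemma}\label{exist}
Let $F,H$ be predictable $\mathbb R^n$-valued functionals of a continuous path, with $F(\cdot,0)$ and $H(\cdot,0)$ bounded, such that
\begin{equation}\label{lip}
|F(t,x)-F(t,y)|\vee|H(t,x)-H(t,y)|\le(x-y)^*_t.
\end{equation}
For every continuous adapted $J$, the equation $X=J+F(X)\circ A+H(X)\circ N$ has a unique continuous adapted solution. The same holds for an equation started at a stopping time.
\end{lemma}

Indeed, after localizing $J$, the Picard map is a contraction in $\cR^2$, with ratio $1/9+2/3$, on each of the successive intervals on which $Q$ increases by $1/9$.

The next family will play the role that the fundamental matrix has for a linear equation.

\begin{definition}\label{fund}
For a stopping time $\tau$, let $\cS_\tau=\cS_\tau(A,N)$ be the set of solutions on $[\tau,T]$ of
\begin{equation}\label{S}
dS=m\,(a\,dA+h\,dN),\qquad m_t:=1\vee\sup_{\tau\le s\le t}|S_s|,\qquad |S_\tau|\le1,
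\end{equation}
where $S_\tau$ is $\cF_\tau$-measurable and $a,h$ are predictable with values in the closed unit ball of $\mathbb R^n$. We say that $(A,N)$ satisfies the reverse H\"older inequality $(R_p)$ if there is a constant $C$ such that
\begin{equation}\label{Rp}
E[m_T^p|\cF_\tau]\le C\qquad\hbox{for all $\tau$ and all $S\in\cS_\tau$}.
\end{equation}
The critical exponent is $p^*:=\sup\{p>0:(R_p)\hbox{ holds}\}$, with $\sup\emptyset=0$.
\end{definition}

This family can be {\it restarted}: if $\sigma\ge\tau$, then $S/m_\sigma$ belongs to $\cS_\sigma$, and its maximal process is $m/m_\sigma$. With $S\in\cS_\tau$ we always associate
$$Z:=S/m,\qquad L:=\log m,\qquad w:=a\circ A+h\circ N.$$
Integration by parts gives
\begin{equation}\label{sk}
dZ=dw-Z\,dL,\qquad |Z|\le1,\qquad dL\hbox{ is carried by }\{|Z|=1\}.
\end{equation}
Thus $(Z,L)$ solves the Skorokhod problem for $w$ in the unit ball. In particular,
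\begin{equation}\label{osc}
|w_{s,t}|\le2+L_{s,t},\qquad\tau\le s\le t\le T.
\end{equation}

\begin{lemma}\label{ito}
Let $S\in\cS_\tau$, and let $\tau\le\sigma\le\rho$ be stopping times.

(i) For $0<\theta\le1$,
$$E[L_{\sigma,\rho}|\cF_\sigma]\le\frac\theta2+\frac1{2\theta}E[\la N\ra_{\sigma,\rho}|\cF_\sigma]+E[A_{\sigma,\rho}|\cF_\sigma].$$

(ii) For $k>0$ and $s=k\tanh k$, the process
$$\cosh(k|Z_t|)\exp\big(sL_t-\tfrac12k^2\la N\ra_{\tau,t}-sA_{\tau,t}\big)$$
is a supermartingale on $[\tau,T]$.

(iii) If $Q_{\tau,\rho}\le K$, then $E[m_\rho^p|\cF_\tau]\le\Gamma(p,K)$, a constant depending only on $p$ and $K$.
\end{lemma}

{\bf Proof.} (i) Put $\psi(x):=((|x|-1+\theta)^+)^2/(2\theta)$. This is $1/(2\theta)$ times the squared distance to a ball, so $\nabla\psi$ is $1/\theta$-Lipschitz. On the unit ball, $0\le\psi\le\theta/2$ and $|\nabla\psi|\le1$. On the unit sphere, $x\cdot\nabla\psi(x)=1$. It\^o's formula, applied to mollifications of $\psi$, gives in the limit
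$$L_{\sigma,t}\le\psi(Z_\sigma)-\psi(Z_t)+\int_\sigma^t\nabla\psi(Z)\cdot h\,dN+A_{\sigma,t}+\frac1{2\theta}\la N\ra_{\sigma,t}.$$
Now localize and take conditional expectations.

(ii) The smooth function $u(x):=\cosh(k|x|)$ has Hessian at most $k^2u$, since $\sinh r\le r\cosh r$ for $r\ge0$. Also $|\nabla u|\le su$ on the unit ball, and $x\cdot\nabla u=su$ on the unit sphere. By It\^o's formula the process is a positive local supermartingale with bounded initial value.

(iii) Apply (ii) with $k\tanh k=p$. \endpf

The next lemma is a version of Gehring's lemma; compare Kazamaki~\cite[Chapter 3]{Kaz}.

\begin{lemma}\label{gehring}
For $p>0$, $(R_p)$ holds if and only if $p<p^*$.
\end{lemma}

{\bf Proof.} It suffices to show that (\ref{Rp}) implies $(R_q)$ for some $q>p$. Fix $S\in\cS_\tau$ and $G\in\cF_\tau$ with $P(G)>0$. For $\lambda\ge1$ put $\Phi(\lambda):=E[(m_T^p-\lambda^p)^+|G]$. Restarting when $m$ first exceeds $\lambda$, we get
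$$\Phi(\lambda)\le C\lambda^pP(m_T>\lambda|G)=-C\lambda\Phi'(\lambda)/p\quad\hbox{for a.e. }\lambda.$$
Hence
$$(2^p-1)\lambda^pP(m_T>2\lambda|G)\le\Phi(\lambda)\le C\lambda^{-p/C}.$$
This gives $(R_q)$ for $q<p+p/C$. \endpf

For a real continuous path $w$, \L ochowski's truncated variation~\cite{Lo} at level $2$ is
$$TV_\tau(w):=\sup\Big\{\sum_i(|w_{t_{i-1},t_i}|-2)^+:\ \tau\le t_0\le\dots\le t_l\le T,\ l\ge1\Big\}.$$
Its link with the Skorokhod problem is known (see Mi\l o\'s~\cite{Mi}). We prove the form that we need.

\begin{lemma}\label{tv}
If $n=1$ and $S\in\cS_\tau$, then $TV_\tau(w)\le L_T\le TV_\tau(w)+2$.
\end{lemma}

{\bf Proof.} The first inequality follows from (\ref{osc}). For the second, we may assume that $Z$ visits $\{-1,1\}$. By continuity, its visits form finitely many consecutive groups, alternately at the two endpoints. Let $t_i$ be the last visit of the $i$-th group, and $t_0:=\tau$. On $[t_{i-1},t_i]$ we have $Z\,dL=Z_{t_i}dL$. So (\ref{sk}) gives $|w_{t_0,t_1}|\ge L_{t_1}$, and $|w_{t_{i-1},t_i}|=2+L_{t_{i-1},t_i}$ for $i\ge2$. After the last $t_i$, $L$ is constant. Summing proves the claim. \endpf

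\vspace{0.5cm}

The method of solving an SE on finitely many small slices of the driver goes back to Emery~\cite{Em}; see Protter~\cite[Chapter V]{Pr}. Delbaen and Tang~\cite{DT} measured the slices in BMO. This allowed them to solve equation (\ref{se}) below, with unbounded Lipschitz coefficients $\alpha,\beta$, in the same space $\cR^p$ as the data. Their Theorem 2.1 assumes that $p\ge1$, that $\alpha\circ N_1\in BMO$, that $N_2$ and $\beta\circ M$ can be cut into finitely many slices of BMO norm at most $\e_1$ and $\e_2$ respectively, and that
\begin{equation}\label{DT}
2p\,\e_1\|\alpha\circ N_1\|_{BMO}+\sqrt2\,C_p\,\e_2<1,
\end{equation}
where $C_p$ is a Burkholder--Davis--Gundy (BDG) constant. (We follow the numbering of the arXiv version of~\cite{DT}.)

Later work used this result in several directions. Harter and Richou~\cite{HR} adapted it, with smallness conditions of the same type, to quadratic systems of backward equations. Jackson and \v Zitkovi\'c~\cite{JZ} and Jackson~\cite{Ja} studied linear systems under sliceability or structural assumptions, and the latter related well-posedness of linear backward systems to reverse H\"older inequalities. Stochastic Gronwall inequalities, such as those of Mehri and Scheutzow~\cite{MS}, Hudde, Hutzenthaler and Mazzonetto~\cite{HHM}, and Geiss~\cite{Ge}, need only one-sided conditions, but lose integrability when the coefficients are random and unbounded. To our knowledge, neither a necessary and sufficient condition for the conclusion of~\cite[Theorem 2.1]{DT} nor the optimal form of (\ref{DT}) was known. We give both. The backward equations of~\cite{DT} are not treated here.

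Three sections follow. In Subsection 2.1 we prove that all equations with given Lipschitz coefficients are solvable in $\cR^p$ exactly when $p<p^*$ (Theorem~\ref{main}). In Subsection 2.2 we show that the optimal form of (\ref{DT}) is
\begin{equation}\label{new}
p\,\big(\e_1\|\alpha\circ N_1\|_{BMO}+\e_2\big)<1,
\end{equation}
and we also find the optimal condition for $p<1$ (Theorem~\ref{slice}).

Section 3 dispenses with sliceability. It gives optimal bounds for $p^*$ in terms of $b(N)$ and $c(A)$ (Theorems~\ref{kaz} and~\ref{kazsharp}), and characterizes solvability for some $p$ and for all $p$.

Section 4 concerns the operator $X\mapsto X\circ M$. We find the best constants in the estimate~\cite[Theorem 4.1]{DT} of its spectral radius (Theorem~\ref{spec}).

\section{The nonlinear multi-dimensional case}

\subsection{Unbounded SEs: a necessary and sufficient condition}

Let $N_1,N_2,M$ be real continuous local martingales, null at $0$. We study the $\mathbb R^n$-valued equation
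\begin{equation}\label{se}
X_t=J_t+\int_0^tf(s,X)\,d\la N_1,N_2\ra_s+\int_0^tg(s,X)\,dM_s.
\end{equation}
Fix nonnegative predictable processes $\alpha,\beta$ for which
\begin{equation}\label{AN}
A:=\int_0^\cdot\alpha\,|d\la N_1,N_2\ra|,\qquad N:=\beta\circ M
\end{equation}
are well defined on $[0,T]$. No BMO assumption is made. A pair $(f,g)$ of random predictable functionals is {\it admissible} if $f(t,0)=g(t,0)=0$ and
$$|f(t,x)-f(t,y)|\le\alpha_t(x-y)^*_t,\qquad |g(t,x)-g(t,y)|\le\beta_t(x-y)^*_t.$$
This is assumption (i) of~\cite[Theorem 2.1]{DT}. Write $f=\pm\alpha F$ and $g=\beta H$, the sign being that of $d\la N_1,N_2\ra$. We see that the admissible equations are exactly those of Lemma~\ref{exist} with $F(t,0)=H(t,0)=0$. Each has a unique continuous adapted solution, so only its integrability is in question.

\begin{theorem}\label{main}
Let $p\in(0,\infty)$. The following statements are equivalent.

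(i) For every admissible $(f,g)$ and every $J\in\cR^p$, the solution of (\ref{se}) lies in $\cR^p$.

(ii) There is a constant $K_p$ such that, for every admissible $(f,g)$ and all $J,J'\in\cR^p$, the corresponding solutions satisfy
$$\|X-X'\|_{\cR^p}\le K_p\|J-J'\|_{\cR^p}.$$
In particular, $\|X\|_{\cR^p}\le K_p\|J\|_{\cR^p}$.

(iii) $(A,N)$ satisfies $(R_p)$.

(iv) $p<p^*$.

\noindent If $n=1$, they are also equivalent to

(v) $E[\exp(p\,TV_\tau(a\circ A+h\circ N))|\cF_\tau]$ is bounded, uniformly over all stopping times $\tau$ and all predictable $a,h$ with values in $[-1,1]$.
\end{theorem}

{\bf Proof of Theorem~\ref{main}.} Lemmas~\ref{gehring} and~\ref{tv} give (iii)$\Leftrightarrow$(iv) and, for $n=1$, (iii)$\Leftrightarrow$(v). Taking $J'=0$ gives (ii)$\Rightarrow$(i). Two implications remain.

\medskip
{\it Step 1. (iv) implies (ii).} Fix $q\in(p,p^*)$, and let $C$ be the constant in $(R_q)$. Apply (\ref{osc}) with one of $a,h$ equal to a fixed unit vector and the other zero. This shows that $\|A\|_*$ and $\|N\|_{BMO}$ are finite. Set
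$$C':=\tfrac12+2\|N\|^2_{BMO}+2\|A\|_*.$$
By subtracting the two equations, it suffices to prove $\|Y\|_{\cR^p}\le K\|J\|_{\cR^p}$ whenever
\begin{equation}\label{gron}
X=J+Y,\qquad Y=F\circ A+H\circ N,\qquad |F|\vee|H|\le X^*,
\end{equation}
where $F,H$ are now predictable processes. We use Burkholder's good-$\lambda$ method~\cite{Bu}.

Let $\ell>0$, $\Lambda>1$ and $0<\eta<1$. Define
$$\sigma:=\inf\{t:|Y_t|>\ell\},\qquad \rho:=\sigma\vee\inf\{t:|J_t|>\eta\ell\}.$$
On $(\sigma,\rho]$ we have $X^*\le Y^*+\eta\ell$. So we may take $S\in\cS_\sigma$ with
$$S_\sigma=Y_\sigma/\ell,\qquad (a,h)=\frac{(F,H)}{Y^*+\eta\ell}\,\chi_{(\sigma,\rho]}.$$
Put $D:=Y^\rho-\ell S$ on $[\sigma,T]$, and $D:=0$ before $\sigma$. Then $D_\sigma=0$ and
$$dD=(Y^*+\eta\ell-\ell m)(a\,dA+h\,dN).$$
For $t\in(\sigma,\rho]$ we have $Y_t^*=\ell\vee\sup_{[\sigma,t]}|Y|$, whence $|Y_t^*-\ell m_t|\le D_t^*$. The first factor is therefore at most $2(\eta\ell\vee D^*)$ in absolute value. This means that $D/(\eta\ell)\in\cS_\sigma(2A,2N)$. Lemma~\ref{ito}(i) with $\theta=1$, and $(R_q)$, give
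\begin{equation}\label{two}
P(D_T^*>\ell\,|\cF_\sigma)\le\frac{C'}{\log(1/\eta)},\qquad
P\Big(\sup_{[\sigma,T]}|S|>\Lambda\,\Big|\cF_\sigma\Big)\le C\Lambda^{-q}.
\end{equation}
Let $\gamma$ be the sum of these two bounds. If $Y_T^*>(\Lambda+1)\ell$ and $J_T^*\le\eta\ell$, then $\sigma<T=\rho$ and one of the two events in (\ref{two}) occurs. Hence
$$P(Y^*_T>(\Lambda+1)\ell)\le\gamma P(Y_T^*>\ell)+P(J_T^*>\eta\ell).$$
Since $q>p$, we can choose $\Lambda$, and then $\eta$, so that $\gamma(\Lambda+1)^p\le1/2$. Integrating against $p\ell^{p-1}d\ell$ over $(0,r)$ yields
$$E[(Y_T^*\wedge r)^p]\le2(\Lambda+1)^p\eta^{-p}E[(J_T^*)^p].$$
Let $r\to\infty$.

\medskip
{\it Step 2. (i) implies (iii).} Suppose that $(R_p)$ fails. We construct processes satisfying (\ref{gron}) with $J\in\cR^p$ and $X\notin\cR^p$. This contradicts (i), because $X$ solves the admissible equation given by the functionals $F_tx_t^*/X_t^*$ and $H_tx_t^*/X_t^*$, where $0/0:=0$.

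For every $K$, the bound (\ref{Rp}) still fails if we allow only $\tau\ge\rho_K$. Otherwise, restarting at $\tau\vee\rho_K$ and using Lemma~\ref{ito}(iii) would give $(R_p)$.

We define inductively numbers $K_j\ge j$ and quadruples $(X^j,J^j,F^j,H^j)$ satisfying (\ref{gron}), such that $X^j\in\cR^p$ and such that, after $\rho_{K_j}$, $X^j$ is constant and $F^j=H^j=0$. For $j=0$ all these objects are zero.

Given stage $j-1$, put $\xi:=X^{j-1}_T$ and $\Gamma:=\Gamma(p,1)\ge1$. Choose $K>K_{j-1}$ with
$$E[|\xi|^p;\rho_K<T]\le2^{-j}.$$
By the failure of (\ref{Rp}) and monotone convergence, there are $\tau\ge\rho_K$, $S\in\cS_\tau$, $G\in\cF_\tau$ and $K_j>K+1$ such that, with $\rho:=\tau\vee\rho_{K_j}$,
\begin{equation}\label{bad}
E[m_\rho^p;G]>(4^j+\Gamma)P(G).
\end{equation}
Since $m_\rho=1$ on $\{\tau=\rho\}$, we may assume $G\subset\{\tau<\rho\}$. Then $G\subset\{\rho_K<T\}$. Define $\lambda>0$ by $\lambda^pP(G)=2^{-j}$, and set $\varphi_t:=Q_{\tau,t}\wedge1$ and
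$$\tau':=\rho\wedge\inf\{t\ge\tau:\varphi_t=1\},\qquad
\tau'':=\rho\wedge\inf\{t\ge\tau':|S_t|=m_t\}.$$
Note that $m_{\tau''}=m_{\tau'}$ and $E[m_{\tau'}^p|\cF_\tau]\le\Gamma$.

Off $G$, and before $\tau$, we change nothing. On $G$ we put
$$X^j_t:=(1-\varphi_t)\xi+\varphi_t\lambda S_t,\qquad \tau\le t\le\rho,$$
and keep $X^j$ constant after $\rho$. Further, we put
$$(F^j,H^j):=(F^{j-1},H^{j-1})+\chi_G\chi_{(\tau'',\rho]}\,\lambda m\,(a,h),$$
and $J^j:=X^j-F^j\circ A-H^j\circ N$.

On $G\cap\{\tau''<\rho\}$ we have $X^j=\lambda S$ on $[\tau'',\rho]$ and $|S_{\tau''}|=m_{\tau''}$. So $(X^j)^*\ge\lambda m$ on that interval, and (\ref{gron}) holds. Since $m_\rho=m_{\tau'}$ on $\{\tau''=\rho\}$, (\ref{bad}) gives
$$\|X^j\|^p_{\cR^p}\ge\lambda^pE[m_\rho^p-m_{\tau'}^p;G]\ge2^j.$$
On the other hand, $J^j-J^{j-1}$ vanishes before $\tau$, and afterwards equals $\chi_G\varphi(\lambda S-\xi)$ stopped at $\tau''$. Therefore
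$$\|J^j-J^{j-1}\|_{\cR^p}^p\le2^pE[\lambda^pm_{\tau'}^p+|\xi|^p;G]\le2^p(\Gamma+1)2^{-j}.$$

Stage $j$ changes nothing on $[0,\rho_{K_{j-1}}]$, and almost surely $\rho_{K_j}=T$ for large $j$. So the quadruples are eventually constant on almost every path, and their limit satisfies (\ref{gron}). The last estimate gives $J\in\cR^p$. Since $X^*_T\ge(X^j)_T^*$ for every $j$, we have $X\notin\cR^p$. \endpf

\subsection{The optimal sliceability assumption}

Define
$$\vartheta(\e):=\e\quad\hbox{for }0<\e\le1,\qquad\vartheta(\e):=\frac{1+\e^2}2\quad\hbox{for }\e\ge1.$$

\begin{theorem}\label{slice}
Let $\delta\ge0$ and $\e>0$, and let $n$ be arbitrary.

(i) If $(A,N)$ is $(\delta,\e)$-sliceable and
\begin{equation}\label{sharp}
p\,(\delta+\vartheta(\e))<1,
\end{equation}
then the statements of Theorem~\ref{main} hold.

(ii) In the filtration of a one-dimensional Brownian motion there is an admissible equation with constant $J$, $\alpha=1$, $N_1=N_2$, $\|A\|_*=\|N_1\|_{BMO}^2\le\delta$ and $\|N\|_{BMO}\le\e$, whose solution is not in $\cR^p$ when $p(\delta+\vartheta(\e))\ge1$.
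\end{theorem}

All the examples of this and the next section come from one construction, which we describe first. Let the filtration be that of a Brownian motion $W$. Cut $[0,T)$ into consecutive intervals $I_1',I_1,I_2',I_2,\dots$. If $I_j=[t_j,t_j')$, then $\int_{t_j}^\cdot(t_j'-s)^{-1}dW_s$ is, in its own clock, a Brownian motion $B^j$ on $[0,\infty)$. These motions are independent.

{\it Round} $j$ is specified by a number $d_j\ge0$, a finite stopping time $\zeta_j$ of $B^j$, and an event $G_j\in\sigma(B^j)$ on which the round is {\it won}. We require $\prod_jP(G_j)=0$. A round is played if all earlier rounds were won. In that case $A$ grows linearly by $d_j$ on $I_j'$, and then $N$ follows the increments of $B^j$ up to $\zeta_j$. At all other times $A$ and $N$ are constant. The number $\nu$ of wins before the first loss is finite. The pair $(A,N)$ has the form (\ref{AN}), with $M=W$, $\alpha=1$ and $N_1=N_2=\sqrt{dA/dt}\circ W$.

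Let $(Z^j,L^j)$ solve the Skorokhod problem (\ref{sk}) for $B^j$ in $[-1,1]$, with $Z_0^j=1$. Let $\sigma_\ell^j$ be the first time at which $L^j=\ell$. Suppose that $\zeta_j=\sigma^j_{\ell_j}$ on $G_j$, for some numbers $\ell_j>0$. Take the scalar $S\in\cS_0$ with $S_0=1$ for which, during each round, $a=h$ is the value of $Z$ at the start of that round. By induction this value is $\pm1$: on $I_j'$, $Z$ is constant and $L$ gains $d_j$; then $Z$ follows $\pm Z^j$; and if the round is won, $L$ gains $\ell_j$ and $Z$ ends at $\pm1$. Thus
\begin{equation}\label{gain}
\log S_T^*\ge\sum_{j\le\nu}(d_j+\ell_j).
\end{equation}
Here $m=S^*$, so $S$ solves an admissible equation with $J=1$. For $n>1$, multiply $S$ by a fixed unit vector.

\medskip
{\bf Proof of Theorem~\ref{slice}.} Write $\vartheta:=\vartheta(\e)$.

(i) Let $S\in\cS_\tau$, and put $L:=0$ before $\tau$. Lemma~\ref{ito}(i) with $\theta=\e\wedge1$ gives $\|L^{T_{i+1}}-L^{T_i}\|_*\le\delta+\vartheta$ for each slice. By Lemma~\ref{garsia} and successive conditioning,
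$$E[m_T^p|\cF_\tau]\le\big(1-p(\delta+\vartheta)\big)^{-I}.$$
This is $(R_p)$.

(ii) We drop the index $j$ for a moment. We need a stopping time $\zeta$ for the reflected Brownian motion $(Z,L)$ with two properties:

(a) $L_\zeta$ is exponential with mean $\vartheta$;

(b) the conditional mean of the time remaining until $\zeta$ never exceeds $\e^2$.

If $\e\le1$, stop when $|Z|=1-\e$. Until then $L$ is the running maximum of $B$, and $1-Z=L-B$. By L\'evy's theorem, $L_\zeta$ is exponential with mean $\e$, and the mean remaining time is $\e^2-(1-Z)^2$.

If $\e>1$, repeat a cycle of three phases. First wait until $Z=0$. Then wait until $|Z|=1-1/\vartheta$. Then wait until $|Z|\in\{0,1\}$. Stop if the last value is $0$, and begin a new cycle otherwise. The process $L$ increases only in the first phase, and by the case $\e=1$ it gains there an exponential amount with mean $1$. The number of cycles is independent of these amounts, and is geometric with mean $\vartheta$. This proves (a).

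If the present value of $|Z|$ is $r$, the mean remaining increase of $L$ in the three phases is
$$r+\vartheta-1,\qquad\vartheta-1,\qquad r\vartheta,$$
respectively. Each is at most $r+\vartheta-1$. Since $Z_u^2-u+2L_u$ is a martingale and $Z_\zeta=0$, the mean remaining time is at most
$$2(r+\vartheta-1)-r^2\le2\vartheta-1=\e^2.$$
This proves (b).

Now let $\zeta^j$ be this stopping time for $B^j$, and choose
$$\ell_j:=\vartheta\log\frac{j+1}j,\quad d_j:=\frac\delta{j+1},\quad
\zeta_j:=\zeta^j\wedge\sigma^j_{\ell_j},\quad G_j:=\{\sigma^j_{\ell_j}<\zeta^j\}.$$
By (a), $P(G_j)=j/(j+1)$. The stopping rule depends only on $|Z|$ and starts afresh at each $\sigma_\ell<\zeta$, and $\sum\ell_j=\infty$. So the played pieces, joined end to end with suitable signs, form a single run up to $\zeta$. Hence $\|N\|_{BMO}\le\e$ by (b). Since $d_j=\delta(1-P(G_j))$, we have
$$\sum_{i\ge j}d_i\,P(G_j)\cdots P(G_{i-1})=\delta\quad\hbox{for all }j,$$
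and so $\|A\|_*\le\delta$. Finally, (\ref{gain}) gives $S_T^*\ge e^{-\delta}(\nu+1)^{\delta+\vartheta}$. As $P(\nu\ge j)=1/(j+1)$, we have $E[\nu]=\infty$, and the assertion follows. \endpf

\begin{corollary}
In~\cite[Theorem 2.1]{DT}, condition (\ref{DT}) can be replaced by (\ref{new}). The conclusion can fail when equality holds in (\ref{new}).
\end{corollary}

{\bf Proof.} Merge the two sequences of slicing times. By the Kunita--Watanabe and Cauchy--Schwarz inequalities, $(A,N)$ is $(\e_1\|\alpha\circ N_1\|_{BMO},\e_2)$-sliceable. As $p\ge1$, only $\e_2\le1$ is relevant, and then $\vartheta(\e_2)=\e_2$. Apply Theorem~\ref{slice}. \endpf

\begin{remark}
The best BDG constants grow like $\sqrt p$, whereas $\e_2<1/p$ is needed. So for large $p$, the number $C_p$ in (\ref{DT}) must be taken larger than the best BDG constant. The reason is that the factor $\sqrt2$ in~\cite[Lemma 1.4]{DT} has to depend on $p$, as one sees by taking $X\equiv1$ there. Our proofs do not use that estimate.
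\end{remark}

\begin{remark}
The stopping time used for $\e\le1$ is extremal in the inequality $E[\sup N]\le\|N_T\|_{L^2}$ of Dubins and Schwarz~\cite{DS}, and Lemma~\ref{ito}(i) is an analogue of that inequality for reflection in a ball. Related sharp results are the John--Nirenberg inequality of Slavin and Vasyunin~\cite{SV} and the maximal estimates for BMO martingales of Os\c ekowski~\cite{Os}.
\end{remark}

\section{The non-sliceable case: Kazamaki's critical exponent}

For $0<b<\infty$ define
$$\Theta(b):=\min_{k>0}\frac{1+k^2/b^2}{k\tanh k},$$
and put $\Theta(0):=\infty$ and $\Theta(\infty):=0$. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{kaz}
Let $b:=b(N)$ and $c:=c(A)$. In every dimension,
\begin{equation}\label{bounds}
\max\Big\{\frac1c,\ \frac1{b\tanh b}\Big\}\le\frac1{p^*}\le\frac1c+\Theta(b).
\end{equation}
In particular, if $c=\infty$, then $\frac12\,b\tanh b\le p^*\le b\tanh b$.
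\end{theorem}

{\bf Proof of Theorem~\ref{kaz}.} The last assertion follows from (\ref{bounds}) by taking $k=b$ in $\Theta(b)$.

{\it Step 1. The upper bound.} Let $p(1/c+\Theta(b))<1$. Choose positive $b'<b$, $c'<c$ and $k$ such that, with $s:=k\tanh k$,
$$\frac ps+\frac{pk^2}{sb'^2}+\frac p{c'}\le1.$$
For $S\in\cS_\tau$ we have
$$m_T^p=\Big(e^{sL_T-k^2\la N\ra_{\tau,T}/2-sA_{\tau,T}}\Big)^{p/s}
\Big(e^{b'^2\la N\ra_{\tau,T}/2}\Big)^{pk^2/(sb'^2)}\Big(e^{c'A_{\tau,T}}\Big)^{p/c'}.$$
H\"older's inequality and Lemma~\ref{ito}(ii) give $(R_p)$.

{\it Step 2. The lower bound.} Assume (\ref{Rp}). We use only solutions on a fixed line, so we may take $n=1$. The choice $S_\tau=a=1$, $h=0$ gives $m_T=e^{A_{\tau,T}}$. Hence $p\le c$.

Next let $k>0$ satisfy $k\tanh k<p$. We must show that $k\le b$. Choose $\eta\in(0,1)$ with $k\tanh(k(1+\eta))\le p$. Fix $\tau$ and $K$, put $\rho:=\tau\vee\rho_K$, and consider the bounded positive martingale
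$$V_t:=E\big[\exp\big(\tfrac12k^2\la N\ra_{\tau,\rho}\big)\,\big|\cF_t\big].$$
Write $d\la V,N\ra=z\,d\la N\ra$ with $z$ predictable. Put $\widetilde N:={\rm sgn}(z)\circ N$, where ${\rm sgn}(0):=1$. Then $\la\widetilde N\ra=\la N\ra$, and $\la V,\widetilde N\ra$ is increasing.

Define $S\in\cS_\tau$ by $S_\tau=1$, $a=0$ and $h=\iota_-\,{\rm sgn}(z)$. Here the right-continuous process $\iota$ starts at $1$ and changes sign whenever $\iota_-Z$ reaches $-\eta$. The process $r:=\iota Z$ takes values in $[-\eta,1]$. Between the changes of sign it satisfies $dr=d\widetilde N-dL$, with $dL$ carried by $\{r=1\}$. At each change it jumps from $-\eta$ to $\eta$. Between two changes $\widetilde N$ oscillates by at least $2\eta$. So there are finitely many changes, and $S$ is well defined.

Set
$$U_t:=\cosh(k(r_t+\eta))\exp\big(pL_t-\tfrac12k^2\la N\ra_{\tau,t}\big).$$
By It\^o's formula,
$$dU=U_-\,k\tanh(k(r_-+\eta))\,d\widetilde N+d\Xi,$$
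where $\Xi$ is the sum of $\int U(p-k\tanh(k(1+\eta)))\,dL$ and the jumps of $U$. These jumps are positive, so $\Xi$ is increasing. The integrand of $\widetilde N$ is nonnegative. Integration by parts therefore shows that $UV$ is a local martingale plus an increasing process. It is positive and dominated by a multiple of $m_T^p\in L^1$, so it is a submartingale. Consequently
$$V_\tau\le U_\tau V_\tau\le E[U_\rho V_\rho|\cF_\tau]\le\cosh(2k)\,E[m_T^p|\cF_\tau]\le C\cosh(2k).$$
Letting $K\to\infty$, we obtain $k\le b$. \endpf

\begin{corollary}
(i) The statements of Theorem~\ref{main} hold for some $p>0$ if and only if $N\in BMO$ and $\|A\|_*<\infty$.

(ii) They hold for all $p>0$ if and only if $b(N)=c(A)=\infty$. This is the case if $\alpha\circ N_1\in BMO$ and $b(N_2)=b(\beta\circ M)=\infty$.
\end{corollary}

{\bf Proof.} The equivalences follow from (\ref{bounds}) and Lemma~\ref{garsia}. For the last assertion, use
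$$2A_{\tau,T}\le\eta\la\alpha\circ N_1\ra_{\tau,T}+\eta^{-1}\la N_2\ra_{\tau,T}$$
with $\eta$ small, together with the Cauchy--Schwarz inequality and Lemma~\ref{garsia}. \endpf

\begin{remark}
Solvability for all $p\ge1$ was obtained in~\cite[Theorem 2.4]{DT} for $N_2$ and $\beta\circ M$ in the BMO closure of $\cH^\infty$. Such martingales have $b=\infty$, but Schachermayer~\cite{Sch} showed that the converse is false. Given $\e>0$, a large multiple of his example cannot be cut into slices of norm at most $\e$. So no sliceability condition with a fixed $\e$ is necessary.
\end{remark}

Neither bound in (\ref{bounds}) can be improved, even in a Brownian filtration.

\begin{theorem}\label{kazsharp}
Let $0<b<\infty$ and $0<c\le\infty$, and let $n$ be arbitrary.

(i) There is a pair with $b(N)=b$, $c(A)=c$ and $p^*=\min\{c,b\tanh b\}$.

(ii) For every $\eta>0$ there is a pair with $b(N)\ge b$, $c(A)\ge c$ and $1/p^*\ge1/c+\Theta(b)-\eta$.
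\end{theorem}

{\bf Proof of Theorem~\ref{kazsharp}.} We use the rounds of Subsection 2.2.

(i) On $[0,T/2]$, play rounds with $d_j=0$ and $\zeta_j=1$. Let $G_j$ be an event of probability $e^{-b^2/2}$ determined by $B^j_2-B_1^j$. On $[T/2,T]$, play a new sequence of rounds with $d_j=1$, $\zeta_j=0$ and $P(G_j)=e^{-c}$. Both numbers of rounds are geometric, so $b(N)=b$ and $c(A)=c$.

Let $p=k\tanh k$ with $k<b$ and $p<c$, and let $S\in\cS_\tau$. By Lemma~\ref{ito}(ii), the motion in one round of the first sequence multiplies the conditional mean of $\cosh(k|Z|)m^p$ by at most $e^{k^2/2}$. The outcome of the round is independent of everything up to the end of this motion. Treating separately the round in progress at time $\tau$, and summing over the possible last rounds, we get
$$E[m^p_{\tau\vee(T/2)}|\cF_\tau]\le e^{k^2}\cosh k\,\Big(1+\sum_{i\ge0}e^{i(k^2-b^2)/2}\Big).$$
After $T/2$ we have $dm\le m\,dA$. Since $p<c$, $(R_p)$ follows. Together with (\ref{bounds}), this proves (i).

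(ii) Let $(Z,L)$ and $\sigma_\ell$ belong to one round. For $k>0$, the process $\cosh(kZ_u)\exp(L_uk\tanh k-k^2u/2)$ is a local martingale, bounded up to $\sigma_\ell$. Hence
$$E\big[e^{-k^2\sigma_\ell/2}\big]=e^{-\ell k\tanh k}.$$
In particular, for an integer $\ell$, $\sigma_\ell$ has the law of a sum of $\ell$ independent copies of $\sigma_1$. Put $\Theta:=\Theta(b)$ and $t:=2/(b^2\Theta)$. The definition of $\Theta$ says that
$$\sup_{k>0}\big(k\tanh k-k^2t/2\big)=1/\Theta.$$
Set $\gamma_\ell:=-\log P(\sigma_\ell\le\ell t)$. Chebyshev's inequality gives $\gamma_\ell\ge\ell/\Theta$. Cram\'er's theorem for half-lines~\cite[Section 2.2]{DZ} gives $\gamma_\ell/\ell\to1/\Theta$.

Now play rounds with
$$\ell_j=\ell,\qquad d_j=\gamma_\ell/c,\qquad\zeta_j=\sigma^j_\ell\wedge\ell t,\qquad G_j=\{\sigma_\ell^j\le\ell t\}.$$
Each round adds at most $\ell t$ to $\la N\ra$, and is won with probability $e^{-\gamma_\ell}$. Therefore $b(N)^2\ge2\gamma_\ell/(\ell t)\ge b^2$, and likewise $c(A)\ge c$. By (\ref{gain}), $E[(S_T^*)^p]=\infty$ when $p(\gamma_\ell/c+\ell)\ge\gamma_\ell$. Thus $1/p^*\ge1/c+\ell/\gamma_\ell$, and it remains to take $\ell$ large. \endpf

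\section{One-dimensional linear case: the best constants for the spectral radius}

Let $M\in BMO$ be real and continuous, and let $p\in[1,\infty)$. Let $\cH^p(\mathbb C)$ be the space of complex continuous martingales, null at $0$, whose maximum is in $L^p$. The operator $\phi(X):=X\circ M$ is bounded on this space (Ba\~nuelos and Bennett~\cite{BB}). Its spectral radius $r_p$ satisfies~\cite[Theorem 4.1]{DT}
\begin{equation}\label{old}
\frac{\sqrt p}{b(M)}\le r_p\le\frac{\sqrt{2p(2p-1)}}{b(M)}.
\end{equation}
Define
$$\kappa_p:=\sqrt{\frac{2p}{2-p}}\quad\hbox{for }1\le p\le\frac43,\qquad
\kappa_p:=p+\sqrt{p(p-1)}\quad\hbox{for }p\ge\frac43.$$
Then $\kappa_p<\sqrt{2p(2p-1)}$ for every $p>1$.

\begin{theorem}\label{spec}
We have
$$\frac{\sqrt p}{b(M)}\le r_p\le\frac{\kappa_p}{b(M)}.$$
For every $p\ge1$, both constants are the best possible.
\end{theorem}

For $\lambda\in\mathbb C$ write $\cE^\lambda:=\exp(\lambda M-\frac12\lambda^2\la M\ra)$. The proof uses the following variant of~\cite[Propositions 4.1 and 4.2]{DT}.

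\begin{lemma}\label{inv}
If, for some $q>p$, $E[|\cE^\lambda_\sigma/\cE^\lambda_\tau|^q|\cF_\tau]$ is bounded uniformly over stopping times $\tau\le\sigma$, then $Id-\lambda\phi$ is invertible on $\cH^p(\mathbb C)$. If $Id-\lambda\phi$ is invertible, then $\cE^\lambda_T\in L^p$.
\end{lemma}

{\bf Proof.} For $J\in\cH^p(\mathbb C)$, the equation $X=J+\lambda X\circ M$ has a unique continuous solution, which is a local martingale. For $J=\lambda M$ it is $\cE^\lambda-1$. This gives the second assertion.

For the first, repeat Step 1 of the proof of Theorem~\ref{main} in $\mathbb C=\mathbb R^2$, with $A=0$ and $N=|\lambda|M$, but now take $\ell S_t:=Y_\sigma\cE^\lambda_{t\wedge\rho}/\cE^\lambda_\sigma$. Then $dD=\lambda(D+J)\chi_{(\sigma,\rho]}dM$, so again $D/(\eta\ell)\in\cS_\sigma(0,2N)$. This gives the first bound in (\ref{two}). The second follows from the hypothesis, applied at the first time when $|S|=\Lambda$. The rest is unchanged. \endpf

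{\bf Proof of Theorem~\ref{spec}.} The lower bound is that of (\ref{old}). Define
$$\Psi(\mu):=\inf_{s\ge2}\Big\{\frac1s+(s-1)\mu^2\Big\}=
\begin{cases}2\mu-\mu^2,&0\le\mu\le1/2,\\ \frac12+\mu^2,&\mu\ge1/2.\end{cases}$$
This function is continuous and strictly increasing, and $\Psi(1/\kappa_p)=1/p$. For $\lambda=u+iv$,
\begin{equation}\label{mod}
|\cE^\lambda|=\exp\big(uM-\tfrac12(u^2-v^2)\la M\ra\big).
\end{equation}

{\it Step 1. The upper bound.} Let $|\lambda|<b(M)/\kappa_p$. Choose $q>p$, $s\ge2$ and $0<b'<b(M)$ with
$$\frac qs+\frac{q(s-1)|\lambda|^2}{b'^2}\le1.$$
Since $(s-1)u^2+v^2\le(s-1)|\lambda|^2$, formula (\ref{mod}) gives
$$|\cE_\sigma^\lambda/\cE_\tau^\lambda|^q\le(\cE^{su}_\sigma/\cE^{su}_\tau)^{q/s}
\exp\big(\tfrac12q(s-1)|\lambda|^2\la M\ra_{\tau,T}\big).$$
The process $\cE^{su}$ is a positive supermartingale. By H\"older's inequality and Lemma~\ref{inv}, $Id-\lambda\phi$ is invertible. Hence $r_p\le\kappa_p/b(M)$.

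{\it Step 2. The constant $\sqrt p$ is attained.} Let $M$ be bounded. By (\ref{mod}), Lemma~\ref{inv} applies whenever $p|\lambda|^2<b(M)^2$. So $r_p=\sqrt p/b(M)$. An example with $b(M)=\pi/2$ is a Brownian motion stopped on leaving $(-1,1)$, placed in $[0,T]$ by a deterministic change of time.

{\it Step 3. The constant $\kappa_p$ cannot be lowered.} Let $M$ be a Brownian motion $B$ stopped at the first time $\zeta$ when $|B_t-t|=K$, again placed in $[0,T]$. For a Brownian motion without drift, the exit time from $(-K,K)$ has an exponential moment of order $\theta$ exactly when $\theta<\pi^2/(8K^2)$, and the moment is then bounded in the starting point. The Girsanov density which introduces the drift lies between two constant multiples of $e^{-\zeta/2}$. Therefore
$$b(M)^2=1+\frac{\pi^2}{4K^2},\qquad E\big[e^{b(M)^2\zeta/2}\big]=\infty.$$
Define $\mu$ by $p\Psi(\mu)=b(M)^2$. Take $\lambda=u+iv$ with $|\lambda|=\mu$ and $u=\min\{\mu,1/2\}$. Then $2u-u^2+v^2=\Psi(\mu)$. Since $M_T\ge\zeta-K$, (\ref{mod}) gives
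$$|\cE^\lambda_T|^p\ge e^{-pK/2}\,e^{b(M)^2\zeta/2}.$$
By Lemma~\ref{inv}, $Id-\lambda\phi$ is not invertible, so $r_p\ge1/\mu$. As $K\to\infty$, we have $b(M)\to1$ and $1/\mu\to\kappa_p$. \endpf

\begin{remark}
For real $\lambda$, the use of H\"older's inequality in Step 1 is classical; see~\cite[Chapter 1]{Kaz}. A sharp conditional version for negative powers of real exponentials is due to Frei, Mocha and Westray~\cite{FMW}. The formula for $\kappa_p$ changes at $p=4/3$ because, for smaller $p$, the extremal $\lambda$ is not real.
\end{remark}

\end{document}
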